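# Minimax-optimal nonparametric regression in high dimensions without sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax $L_2$ risk, up to constant factors and for every sample size $n$ and number of predictors $p$, for bounded regression functions whose interactions are $\alpha$-smooth and of order at most $D$. No sparsity is assumed. For $D\ge2$ and a design comparable to the uniform one, the squared risk is of order

$$\min\Big\{p^D\rho_n,\ \Big(\frac{\rho_n}{\log^D n}\Big)^{\frac1{D+1}}+\Big(\frac{\log p}{n}\Big)^{\gamma},\ 1\Big\},\qquad \rho_n=n^{-\frac{2\alpha}{2\alpha+D}},\quad \gamma=\frac{2\alpha}{4\alpha+\lfloor (D+1)^2/4\rfloor}.$$

Thus consistent estimation is possible exactly when $\log p=o(n)$, even if every predictor and every interaction is present. For polynomially large $p$, a convex program attains the dimension-free rate within a factor $\log n$, without knowing the smoothness or the design.

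*Key words:* Adaptive estimation, Bohnenblust–Hille inequality, functional ANOVA, high-dimensional regression, minimax risk.

## 1. Introduction

Suppose a response is related to a large number of predictors through

$$Y=f(X_1,\ldots,X_p)+\sigma\xi,\qquad \xi\sim N(0,1).$$

If $f$ is only known to have smoothness $\alpha$, the squared minimax risk from $n$ observations is $n^{-2\alpha/(2\alpha+p)}$ [19], which is useless for large $p$. Yang and Tokdar [24] asked which assumptions make estimation possible when $p$ far exceeds $n$. They calculated the risk under two of them, whose labels we keep.

- **M2.** $f$ is a function of a few of the predictors.
- **M3.** $f$ is a sum of $k$ components, each a function of a few predictors.

M3 was introduced to escape the extreme sparsity of M2. Its risk nevertheless grows linearly in $k$, so almost all possible components must still be absent. We drop this requirement.

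- **M4.** $f$ is bounded and is a sum of smooth components, each involving at most $D$ predictors. Any number of components may be present.

Boundedness is usually imposed as a technical convenience, on top of sparsity. We show that it can replace sparsity. Under M4 the risk stops growing once $p$ passes a small power of $n$, and it stays at that level until $\log p$ is a power of $n$. In between, it is the $(D+1)$th root of the risk for a single component, improved by a power of $\log n$. Theorem 3.1 gives the exact order in all regimes.

Section 2 fixes notation, and Section 3 states the minimax results. Section 4 treats an adaptive polynomial-time estimator. The main results are proved in Section 5, using inequalities established in Section 6.

## 2. Notation

The observations $(X^i,Y^i)$, $i\le n$, are independent, and $X^i$ has law $Q$ on $[0,1]^p$. We write $\|\cdot\|_Q$ and $\|\cdot\|$ for the $L_2$ norms under $Q$ and Lebesgue measure, and $[p]=\{1,\ldots,p\}$. The Hölder norm $\|\cdot\|_{C^\alpha}$ is the usual one, as in [24].

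A function has *order at most $D$* if it is a sum of functions of at most $D$ variables. It then has a unique ANOVA decomposition

$$f=\sum_{u\subset[p],\,|u|\le D}f_u(x_u),\qquad \int_0^1 f_u\,dx_j=0\quad (j\in u),$$

whose terms are orthogonal under Lebesgue measure. We formalize M4 as

$$\mathcal F=\big\{f\text{ of order at most }D:\ \|f\|_\infty\le B,\ \ \|f_u\|_{C^\alpha}\le\lambda\text{ for all }u\ne\emptyset\big\},$$

and set $r_n^2=\inf_{\hat f}\sup_{f\in\mathcal F}E\|\hat f-f\|_Q^2$.

Define

$$\rho_n=n^{-\frac{2\alpha}{2\alpha+D}},\qquad \psi_n=\Big(\frac{\rho_n}{L_n^D}\Big)^{\frac1{D+1}},\qquad \kappa=\max_{0\le r\le D-1}r(D+1-r),\qquad \gamma=\frac{2\alpha}{4\alpha+\kappa},$$

where $L_n=\log n$ if $D\ge2$ and $L_n=1$ if $D=1$. Thus $\kappa=0$ for $D=1$, and $\kappa=\lfloor(D+1)^2/4\rfloor$ otherwise.

Positive constants $C$, and those implicit in $\lesssim$ and $\asymp$, may change from line to line. They may depend on $D,\alpha,\lambda,B,\sigma$ and on the quantities $\underline q,\bar q,\nu,C_0$ introduced below, but never on $n$ or $p$.

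## 3. Minimax risks for large $p$ small $n$ regression without sparsity

### 3.1. A brief overview of existing results

For $k$ components of dimension $D$ with bounded overlap, and $p$ large relative to $k$, the squared minimax risk is of order $k\rho_n+k\log p/n$ [24]. See [18] for $D=1$ and [4] for related compound models. In [22, 25], exact sparsity is relaxed to an $\ell_q$ constraint on the norms of the components, with $q\le1$.

Without sparsity, the rate is $\rho_n$ for fixed $p$ [20]. Bhattacharya, Fan and Mukherjee [2] obtain $p^D\rho_n$, up to logarithms, for bounded $f$ when this quantity tends to zero. For larger $p$ they assume sparsity. Recent results for dependent additive designs also restrict the growth of $p$ [8].

Raskutti, Wainwright and Yu [18] observed that a bound on $\|f\|_\infty$ changes the rates in additive models. When $D=1$, such a bound implies $\sum_j\|f_j\|_\infty\le2B$, so it is an $\ell_1$ constraint. When $D\ge2$, the sum of the component norms can be arbitrarily large.

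The closest work comes from learning theory. Eskenazis and Ivanisvili [6] used the Bohnenblust–Hille inequality [3] to show that a bounded polynomial of degree $D$ on $\{-1,1\}^p$ can be learned to squared error $\varepsilon$ from $O(\varepsilon^{-D-1}\log p)$ uniform samples; see also [7]. Such polynomials are close to functions of boundedly many variables [5]. The idea that boundedness can stand in for sparsity is due to this literature.

Its extensions to larger alphabets have constants that depend on the alphabet size [11]. A smooth function needs an alphabet that grows like a power of $n$, and this growth affects both exponents and the logarithm in our rate. To our knowledge, the minimax risk under M4 has not been determined before.

### 3.2. New results on minimax rates under M4

**Assumption Q.** There are constants $0<\underline q\le\bar q<\infty$ such that $\underline q\|g\|^2\le\|g\|_Q^2\le\bar q\|g\|^2$ for every bounded measurable $g$ of order at most $D$.

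This holds if $Q$ has a density between $\underline q$ and $\bar q$. It also holds if any $2D$ of the predictors are independent and uniform.

**Theorem 3.1.** *Let $\eta_n=\min\{1,n^{-1}\log p\}$. Under Assumption Q, for all $n\ge2$ and $p\ge\max\{D,2\}$,*

$$r_n^2\asymp\min\{p^D\rho_n,\ \psi_n+\eta_n^{\gamma}\}.$$

*The upper bound uses only the upper inequality in Assumption Q, and is attained without knowledge of $Q$.*

The last term comes from the following structural result. Write $f_J=\sum_{u\subset J}f_u$, which is the average of $f$ over the variables outside $J$.

**Theorem 3.2.** *For every $f\in\mathcal F$ and $\varepsilon\in(0,1]$, there is a set $J\subset[p]$ with*

$$|J|\le C\varepsilon^{-2-\kappa/\alpha},\qquad \|f-f_J\|\le C\varepsilon.$$

*The exponent $2+\kappa/\alpha$ cannot be lowered.*

**Remark 3.3.** Take pairwise interactions with $\alpha=2$ and $\log p\le n$. Then

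$$r_n^2\asymp\min\big\{p^2n^{-2/3},\ n^{-2/9}(\log n)^{-2/3}+(\log p/n)^{2/5}\big\}.$$

The rate $p^2n^{-2/3}$ is minimax only up to about $p=n^{2/9}$. From there until about $\log p=n^{4/9}$, additional predictors cost nothing. Without the bound on $\|f\|_\infty$, consistency would fail once $p\ge n^{1/3}$.

**Remark 3.4.** Suppose that $p\le n^{C}$ and that at most $k\le p^D$ components are nonzero. The proof then gives the risk $\min\{k\rho_n,\psi_n\}$. The first term is the rate of [24]. So for bounded functions, sparsity helps only when $k\ll(\rho_nL_n)^{-D/(D+1)}$.

**Remark 3.5.** Boundedness on the whole cube is a real restriction. It excludes, for example, a sum of $p$ main effects of size $p^{-1/2}$. It is automatic, however, when the response is bounded and the design has full support. Our upper bounds use only conditional sub-Gaussianity of the noise, so they cover that case.

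**Remark 3.6.** Some condition on the design is necessary when $D\ge2$. Let $z^1,\ldots,z^p$ be the rows of a Hadamard matrix, and let $Q$ be uniform on the points $(1+z^t)/2$. For signs $\omega_t$, put

$$f(x)=Bp^{-2}\sum_t\omega_t\langle z^t,2x-1\rangle^2.$$

Then $|f|\le B$ by Parseval's identity, and the nonconstant components have norm $O(1/p)$. The value of $f$ at the $t$th point is $B\omega_t$. Hence $r_n^2\ge B^2/2$ for large $p\ge2n$. In particular, Theorem 3.1 cannot follow from a distribution-free uniform law of large numbers.

## 4. Adaptive near minimax optimality of a convex program

### 4.1. A multiscale Lasso

Fix an integer $\nu\ge\alpha$. For $\ell\ge0$, let $V_\ell$ be the space of functions on $[0,1]$ that are polynomials of degree less than $\nu$ on each dyadic interval of length $2^{-\ell}$. Its dimension is $m=m_\ell=\nu2^\ell$. Let $P_\ell$ be the orthogonal projection on $V_\ell$, with $V_{-1}=\{0\}$. Let $\varphi_{\ell1},\ldots,\varphi_{\ell m}$ be the orthonormal basis formed by the Legendre polynomials on these intervals.

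For $u=\{i_1<\cdots<i_d\}$ with $1\le d\le D$, let $W_{u,\ell}$ consist of the functions of $x_u$ in $V_\ell^{\otimes d}\ominus V_{\ell-1}^{\otimes d}$ that integrate to zero in each variable. These spaces are mutually orthogonal. The projection of $f$ on $W_{u,\ell}$ is

$$f_{u,\ell}=(P_\ell^{\otimes d}-P_{\ell-1}^{\otimes d})f_u.$$

For $\mathbf k\in[m]^d$, let $\phi_{u\ell\mathbf k}$ be the projection of $\prod_t\varphi_{\ell k_t}(x_{i_t})$ on $W_{u,\ell}$. These functions form a Parseval frame of $W_{u,\ell}$, with $\|\phi_{u\ell\mathbf k}\|\le1$ and $\|\phi_{u\ell\mathbf k}\|_\infty\le Cm^{d/2}$.

Put $\Lambda=\log(np)$. The dictionary consists of the constant $1$ and all $\phi_{u\ell\mathbf k}$ with $m^{|u|}\le n/\Lambda$. Write $g_\theta$ for the combination of its elements with coefficients $\theta$.

Let $T$ be truncation to $[-B,B]$ and $\Phi(z)=\int_0^zT(v)\,dv$. Using the matching loss of [1], define

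$$\hat\theta\in\arg\min_{|\theta|_1\le n}\ \frac1n\sum_{i=1}^n\big\{\Phi(g_\theta(X^i))-Y^ig_\theta(X^i)\big\}+w|\theta|_1,\qquad \hat f=T\circ g_{\hat\theta}.$$

This is a convex program in $O(np^D)$ variables.

### 4.2. Rates of convergence

**Theorem 4.1.** *Assume the upper inequality in Assumption Q. Let $w=C_0\sqrt{\Lambda/n}$, where $C_0\ge1$ is sufficiently large in terms of $D,\nu,B,\sigma,\bar q$. For every $\alpha\le\nu$ and $\lambda>0$,*

$$\sup_{f\in\mathcal F}E\|\hat f-f\|_Q^2\le C\Big(\frac{\log(np)}{n}\Big)^{\frac{2\alpha}{(2\alpha+D)(D+1)}}.$$

**Remark 4.2.** If $(\rho_nL_n)^{-1/(D+1)}\le p\le n^{C}$, this is within a factor $\log n$ of the minimax risk. No restricted eigenvalue condition is needed. When $\log p$ is a power of $n$, the bound is polynomially larger than the minimax risk. We do not know whether polynomial-time estimators must lose in that regime.

## 5. Proofs of the main results

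An *array of order $d$ and resolution $m$* is a family of functions $c_{\mathbf i}:[m]^d\to\mathbb R$, $\mathbf i\in[p]^d$, that is invariant under simultaneous permutation of the entries of $\mathbf i$ and of the argument $\mathbf k$. Its *energy* is

$$\mathcal E(c)=\sum_{\mathbf i}Ec_{\mathbf i}(\mathbf k)^2,\qquad \mathbf k\text{ uniform on }[m]^d.$$

A *labelling* assigns a label $k_{ti}\in[m]$ to each position $t\le d$ and each $i\in[p]$. Given a labelling, we abbreviate $c_{\mathbf i}(k_{1i_1},\ldots,k_{di_d})$ to $c_{\mathbf i}$. The array is *bounded* if, for every labelling and all $s_{ti}\in[-1,1]$,

$$\Big|\sum_{\mathbf i}c_{\mathbf i}\,s_{1i_1}\cdots s_{di_d}\Big|\le C.\tag{5.1}$$

For each $(d,\ell)$, a function $f$ defines an array. For $u=\{i_1<\cdots<i_d\}$, set

$$c_{\mathbf i}(\mathbf k)=m^{d/2}\langle f,\phi_{u\ell\mathbf k}\rangle.$$

Extend this by symmetry, and put $c_{\mathbf i}=0$ when $\mathbf i$ has a repeated entry.

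Local Taylor approximation gives $\|f_{u,\ell}\|_\infty\le Cm^{-\alpha}$ for $f\in2\mathcal F$. Hence

$$|c_{\mathbf i}(\mathbf k)|\le Cm^{-\alpha},\qquad \sum_{|u|=d}\|f_{u,\ell}\|^2=\mathcal E(c)/d!.\tag{5.2}$$

By Lemma 6.1, all arrays of such an $f$ are bounded, uniformly in $\ell$ and $p$.

We assume throughout that $n$ exceeds a large constant. For smaller $n$, the risks and rates in Theorems 3.1 and 4.1 are trivially controlled by constants, the lower bound coming from constant functions.

### 5.1. Minimax rates

**Proof of the bound in Theorem 3.2.** Put $\eta=\varepsilon^{2/\gamma}$. We need $|J|\lesssim\eta^{\gamma-1}$ and $\|f-f_J\|^2\lesssim\eta^\gamma$.

If $D=1$, then $\gamma=1/2$ and $\sum_j\|f_j\|\le2B$, so $J=\{j:\|f_j\|^2>\eta\}$ works.

If $D\ge2$, apply Lemma 6.3 to the array at $(d,\ell)$, with $A=Cm^{-\alpha}$ and

$$\tau_{d,\ell}=\max_{0\le r<d}\min\big\{(m^r\eta)^{1/2},\ A^{2/(d+1-r)}\big\}.$$

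Let $J$ be the union of the resulting sets. Then $|J|\lesssim\eta^{-1}\sum\tau_{d,\ell}$ and $\|f-f_J\|^2\lesssim\sum\tau_{d,\ell}$.

For $r\ge1$, the minimum increases and then decreases geometrically in $\ell$. Its sum over $\ell$ is at most

$$C\eta^{2\alpha/(4\alpha+r(d+1-r))}\le C\eta^\gamma.$$

For $r=0$, the sum is at most $C\eta^{1/2}\log(e/\eta)$. This is also $O(\eta^\gamma)$, because $\gamma<1/2$. ∎

Optimality of the exponent is shown together with the minimax lower bound. We first bound the entropy for polynomially many variables. The argument by Gaussian shifts is the one used for the dual Sudakov inequality in [13, Chapter 3].

**Lemma 5.1.** *Let $N$ be large and $p\le N^3$. Any subset of $\mathcal F$ that lies in a $\|\cdot\|$-ball of radius $R$ can be covered by $2e^{NR^2/2}$ balls of radius $C\psi_N^{1/2}$.*

*Proof.* Let $\mathcal V$ be the span of the constants and the spaces $W_{u,\ell}$ with $m_\ell\le N$, and let $\Pi$ be the projection on $\mathcal V$. Let $K$ be the set of $g\in\mathcal V$ with $|g_\emptyset|\le CN^{-1/2}$ whose arrays satisfy the following conditions for every $\mathbf i$:

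1. $\max_{\mathbf k}c_{\mathbf i}(\mathbf k)^2\le Cm^d\log N/N$;
2. $Ec_{\mathbf i}(\mathbf k)^2\le C(m^d+\log N)/N$;
3. if $d\ge2$, every $m\times m$ matrix obtained from $c_{\mathbf i}$ by fixing $k_3,\ldots,k_d$ has squared operator norm at most $Cm^d(m+\log N)/N$.

The set $K$ is symmetric and convex.

Let $\mu$ be the centered Gaussian law on $\mathcal V$ with covariance $I/N$. Under $\mu$, the vector $(c_{\mathbf i}(\mathbf k))_{\mathbf k}$ has covariance at most $(m^d/N)I$. There are only polynomially many constraints. The usual tail bounds for Gaussian variables, norms and operator norms therefore give $\mu(K)\ge1/2$ for large $C$.

We claim that

$$g\in2\mathcal F,\ \ \Pi g\in2K\quad\Longrightarrow\quad\|g\|^2\le C\psi_N.\tag{5.3}$$

By condition 1, (5.2) and Lemma 6.2, every array of $g$ satisfies

$$\mathcal E(c)\lesssim\min\{m^d\log N/N,\ m^{-2\alpha}\}^{1/(d+1)}.$$

This also holds for $m>N$, where the minimum equals its second term. For $d<D$, the sum of these bounds over $\ell$ is polynomially smaller than $\psi_N$.

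For $d=D$, let $m_*=N^{1/(2\alpha+D)}$. If $b$ is a large constant, the levels outside the window

$$m_*(\log N)^{-b}\le m\le m_*(\log N)^{b}$$

contribute $O(\psi_N)$ in total. Inside the window, condition 2 and (5.2) give

$$Ec_{\mathbf i}^2\le a^2:=C\min\{m^D/N,\ m^{-2\alpha}\}.$$

If $D=1$, then (5.1) gives $\sum_i\max_k|c_i(k)|\le C$, so $\mathcal E(c)\lesssim a$. If $D\ge2$, conditions 1 and 3 allow us to apply Lemma 6.4 with $M=\rho_N^{-1/(D+1)}$. In both cases,

$$\mathcal E(c)\lesssim(a^2/L_N^D)^{1/(D+1)}.$$

These bounds decay geometrically on both sides of $m_*$ and sum to $O(\psi_N)$. This proves (5.3).

Now let $g_0$ be the center of the given ball. Choose a maximal family $g_1,g_2,\ldots$ in the given subset whose squared distances exceed the bound in (5.3). The sets $\Pi(g_j-g_0)+K$ are disjoint. By the Gaussian shift formula, the symmetry of $K$ and Jensen's inequality, each has $\mu$-measure at least $\frac12e^{-NR^2/2}$. The lemma follows. ∎

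**Proof of the upper bound in Theorem 3.1.** Least squares over a finite set $\mathcal N\subset\mathcal F$ satisfies

$$E\|\hat f-f\|_Q^2\lesssim\min_{g\in\mathcal N}\|g-f\|_Q^2+n^{-1}\log(2|\mathcal N|).\tag{5.4}$$

Indeed, $Z_g=(Y-g(X))^2-(Y-f(X))^2$ has mean $\|g-f\|_Q^2$, and $E|Z_g|^j\le j!\,C^j\|g-f\|_Q^2$ for $j\ge2$. So Bernstein's inequality and a union bound give (5.4).

It therefore suffices to cover $\mathcal F$ in $\|\cdot\|$ at radius $C\varepsilon$ with entropy $O(n\varepsilon^2)$, for each of the two claimed values of $\varepsilon^2$. The centers can be moved into $\mathcal F$ by doubling the radius.

*The value $\varepsilon^2=p^D\rho_n$.* Each of the at most $p^D$ nonconstant components can be covered at radius $\rho_n^{1/2}$ with entropy $O(n\rho_n)$ [12]. The constant term costs $O(\log n)$. The squared errors add by orthogonality, which gives the required cover. With only $k$ nonzero components, the entropy is $O(kn\rho_n+k\log p)$, as used in Remark 3.4.

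*The value $\varepsilon^2=\psi_n+\eta_n^\gamma$.* We may assume $\log p\le n$. By Theorem 3.2, each $f$ is within $C\eta_n^{\gamma/2}$ of some $f_J\in\mathcal F$ with $|J|\lesssim\eta_n^{\gamma-1}\lesssim n$. The choice of $J$ costs entropy

$$O(\eta_n^{\gamma-1}\log p)=O(n\eta_n^\gamma).$$

Fix $J$, and let $N_0<N_1<\cdots$ be the numbers $2^{-j}n$, $j\ge0$, that are at least $\sqrt n$. Lemma 5.1 applies to the functions of $x_J$ with each $N_t$.

Apply it first with $N_0$ and $R=B$. Then apply it with $N_t$ inside each ball produced at the preceding step, where $R^2\lesssim\psi_{N_{t-1}}\lesssim\psi_{N_t}$. The final radius is $C\psi_n^{1/2}$, and the total entropy is at most

$$C\sqrt n+C\sum_tN_t\psi_{N_t}\lesssim n\psi_n.$$

Here the sum is dominated by its last term, and $\psi_n\gtrsim n^{-1/2}$. ∎

**Proof of the lower bound in Theorem 3.1.** We use Fano's inequality [23, Chapter 2] in the following form. Suppose $n\varepsilon^2$ is large, and $\mathcal G\subset C\mathcal F$ has $\log|\mathcal G|\gtrsim n\varepsilon^2$. Suppose also that its members have norms $\lesssim\varepsilon$ and mutual distances $\gtrsim\varepsilon$. Then $r_n^2\gtrsim\varepsilon^2$.

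To see this, multiply $\mathcal G$ by a small constant. It then lies in $\mathcal F$, and by Assumption Q the Kullback–Leibler divergences from $f=0$ are at most $\frac14\log|\mathcal G|$.

Fix a nonzero smooth function $\chi$ supported in $(0,1)$, with $\int\chi=0$ and $|\chi|\le1$. For an integer $m$, put $\chi_k(x)=\chi(mx-k+1)$, $k\in[m]$.

*Dense interactions.* Let $m=\lceil n^{1/(2\alpha+D)}\rceil$ and

$$M=\big\lfloor\min\{p/D,\ (\rho_nL_n)^{-1/(D+1)}\}\big\rfloor.$$

Choose distinct variables $x_{ti}$, $t\le D$, $i\le M$. For signs $\omega_{\mathbf i\mathbf k}$, set

$$f_\omega=m^{-\alpha}\sum_{\mathbf i\in[M]^D}\sum_{\mathbf k\in[m]^D}\omega_{\mathbf i\mathbf k}\prod_{t=1}^D\chi_{k_t}(x_{ti_t}).$$

Every ANOVA component has bounded Hölder norm.

Each variable lies in the support of at most one $\chi_k$, and $f_\omega$ is affine in the value of that $\chi_k$. Hence $m^\alpha\|f_\omega\|_\infty$ is at most the largest of $(2m)^{DM}$ signed sums of $M^D$ entries of $\omega$. By Hoeffding's inequality, at least half of all $\omega$ satisfy

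$$\|f_\omega\|_\infty\lesssim m^{-\alpha}\{M^{D+1}\log(2m)\}^{1/2}.$$

This is the Kahane–Salem–Zygmund argument [9]. The right side is $O(1)$ when $D\ge2$. When $D=1$, we use $\|f_\omega\|_\infty\le m^{-\alpha}M\le1$ instead.

From this half, a greedy selection gives at least $\frac12\exp\{(Mm)^D/8\}$ sign arrays that differ pairwise in at least a quarter of their entries. Their squared norms and distances are of order $M^D\rho_n$, and $(Mm)^D\asymp nM^D\rho_n$. Thus

$$r_n^2\gtrsim M^D\rho_n\asymp\min\{p^D\rho_n,\psi_n\}.$$

For Remark 3.4, impose $M\le k^{1/D}$ as well.

*Variables selected by other variables.* It remains to prove $r_n^2\gtrsim\eta_n^\gamma$ when $\eta_n^\gamma\ge\psi_n$. Since $4\alpha+\kappa<(2\alpha+D)(D+1)$, this case forces $\log p$ to exceed a fixed positive power of $n$.

Let $r$ attain the maximum defining $\kappa$, and put

$$h=D-r,\qquad M=\lceil\eta_n^{-\gamma}\rceil,\qquad a=M^{-(h+1)/2},\qquad m=\lfloor a^{-1/\alpha}\rfloor.$$

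The Hoeffding argument gives signs $\omega_{\mathbf i}$, $\mathbf i\in[M]^h$, whose $h$-linear form is $O(1/a)$ on $([-1,1]^M)^h$.

Reserve variables $y_1,\ldots,y_r$ and $z_{ti}$ for $2\le t\le h$, $i\le M$. Call each pair $(\mathbf k,i)\in[m]^r\times[M]$ a *slot*. The number of slots is

$$V=m^rM\asymp M^{1+\kappa/(2\alpha)}\lesssim n.$$

Give each slot its own pool of $\lfloor\sqrt p\rfloor$ further variables. There are enough variables because $\log p$ is at least a power of $n$. For a selection $j(\mathbf k,i)$ of one variable from each pool, define

$$f^{j}=a\sum_{\mathbf k\in[m]^r}\prod_{t=1}^r\chi_{k_t}(y_t)\sum_{\mathbf i\in[M]^h}\omega_{\mathbf i}\,\chi(x_{j(\mathbf k,i_1)})\prod_{t=2}^h\chi(z_{ti_t}).\tag{5.5}$$

Each term is a separate ANOVA component, with Hölder norm $O(am^\alpha)=O(1)$. At any point at most one $\mathbf k$ contributes, so $\|f^j\|_\infty\lesssim1$.

Different slots, and different selections within a slot, give orthogonal functions. Their common squared norm is of order

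$$a^2m^{-r}M^{h-1}=1/(MV).$$

A greedy selection gives at least $(\lfloor\sqrt p\rfloor^{1/2}/2)^V$ maps $j$ that differ pairwise in at least half of the slots. Their squared norms and distances are of order $1/M$. Also,

$$V\log p\ge Vn\eta_n\asymp n/M.$$

Therefore $r_n^2\gtrsim1/M\asymp\eta_n^\gamma$. ∎

The function (5.5) can be formed for any $M$. A set $J$ that omits half of its $V$ selected variables has $\|f^j-(f^j)_J\|^2\gtrsim1/M$. Taking $\varepsilon$ to be a small multiple of $M^{-1/2}$ proves the optimality statement in Theorem 3.2.

### 5.2. Rates of the convex program

**Proof of Theorem 4.1.** We may assume $\Lambda\le n$. The argument is an $\ell_1$ oracle inequality of the type in [15].

Write $\mathcal L_\theta(x,y)=\Phi(g_\theta(x))-yg_\theta(x)$, and let $\mathbb P$ and $\mathbb P_n$ denote the population and empirical means. Put

$$Z=\sup_{|\theta|_1\le n}\{(\mathbb P-\mathbb P_n)\mathcal L_\theta-w|\theta|_1\}.$$

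The loss is $(B+|y|)$-Lipschitz in $g_\theta(x)$. Symmetrization and the contraction inequality, which remains valid with a deterministic offset [16], give

$$EZ\le n\,E\Big(\max_\phi\Big|\frac2n\sum_is_i(B+|Y^i|)\phi(X^i)\Big|-w\Big)_+.$$

Here the $s_i$ are independent signs, and $\phi$ ranges over the dictionary.

There are $O(np^D)$ dictionary elements, each with $\|\phi\|_Q^2\le\bar q$ and $\|\phi\|_\infty\lesssim\sqrt{n/\Lambda}$. Bernstein's inequality therefore gives $EZ\le1/n$ for large $C_0$.

For $|v|\le B$ and any real $z$,

$$\tfrac12(T(z)-v)^2\le\Phi(z)-\Phi(v)-v(z-v)\le\tfrac12(z-v)^2.$$

By the definition of $\hat\theta$, we have $\mathbb P\mathcal L_{\hat\theta}\le\mathbb P_n\mathcal L_\theta+w|\theta|_1+Z$. Taking expectations shows that every fixed $\theta$ with $|\theta|_1\le n$ satisfies

$$E\|\hat f-f\|_Q^2\le\bar q\|g_\theta-f\|^2+2w|\theta|_1+2/n.\tag{5.6}$$

Choose $\theta$ by keeping the constant term of $f$ and those dictionary coefficients that exceed $w$ in absolute value. A level $(d,\ell)$ in the dictionary contributes to $\|g_\theta-f\|^2+w|\theta|_1$ at most

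$$E\sum_{\mathbf i}\min\{c_{\mathbf i}^2,\ wm^{d/2}|c_{\mathbf i}|\}\lesssim\min\{w^2m^d,\ m^{-2\alpha}\}^{1/(d+1)},$$

by Lemma 6.2 and (5.2). The last bound also holds for the omitted levels, where $w^2m^d\ge1$.

Summing over the levels gives $O\big(w^{4\alpha/((2\alpha+D)(D+1))}\big)$, which also dominates the cost $wB$ of the constant. In particular, $|\theta|_1\lesssim1/w\le\sqrt n$, so this $\theta$ is admissible in (5.6). ∎

## 6. Auxiliary results

We use Bonami's inequality [17, Chapter 9]: a multilinear polynomial $Z$ of degree $h$ in independent signs satisfies $EZ^4\le9^h(EZ^2)^2$. By Hölder's inequality, it follows that $E|Z|\ge3^{-h}(EZ^2)^{1/2}$.

**Lemma 6.1.** *The arrays of every $f\in2\mathcal F$ satisfy (5.1).*

*Proof.* Let $\mu_1,\ldots,\mu_p$ be nonnegative measures on $[0,1]$ of mass at most one. Complete each to a probability measure by adding a multiple of Lebesgue measure. The integral of $f$ against the product of these completions is

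$$f_\emptyset+\sum_{u\ne\emptyset}\int f_u\prod_{i\in u}d\mu_i(x_i),$$

and it is at most $2B$ in absolute value.

Take $\mu_i=\sum_{t=1}^dv_t\mu_{ti}$, where $v\in[0,1/d]^d$ and each $\mu_{ti}$ is nonnegative with mass at most one. The integral becomes a bounded polynomial in $v$ of degree at most $D$. Its coefficients are therefore bounded by a constant. The coefficient of $v_1\cdots v_d$ is

$$\sum_{i_1,\ldots,i_d\text{ distinct}}\int f_{\{i_1,\ldots,i_d\}}\prod_{t=1}^d d\mu_{ti_t}(x_{i_t}).$$

By multilinearity, this expression is also bounded for signed measures of bounded total variation.

Apply this once with the densities $s_{ti}\sqrt m\,\varphi_{\ell k_{ti}}$, and once with $s_{ti}\sqrt m\,P_{\ell-1}\varphi_{\ell k_{ti}}$. Both families have bounded $L_1$ norms. The difference of the two expressions is the sum in (5.1). ∎

The next lemma is a form of the classical argument of Littlewood [14] and of Bohnenblust and Hille [3].

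**Lemma 6.2.** *Fix a bounded array and a labelling. For every $\tau>0$, there is a set $H=H_1\times\cdots\times H_d$ with*

$$|H_t|\le C/\tau,\qquad \sum_{\mathbf i\notin H}c_{\mathbf i}^2\le C\tau.\tag{6.1}$$

*Moreover, $\sum_{\mathbf i}\min\{c_{\mathbf i}^2,a|c_{\mathbf i}|\}\le Ca^{2/(d+1)}$ for all $a>0$. In particular, if all entries of the array are at most $A$ in absolute value, then $\mathcal E(c)\le CA^{2/(d+1)}$.*

*Proof.* Let $G_{ti}=\sum_{\mathbf i:\,i_t=i}c_{\mathbf i}^2$. In (5.1), maximize over the signs in position $t$, and then average over independent signs in the other positions. Bonami's inequality gives $\sum_iG_{ti}^{1/2}\le C$. The sets $H_t=\{i:G_{ti}>\tau^2\}$ therefore satisfy (6.1).

Taking $\tau=a^{2/(d+1)}$ gives

$$\sum_{\mathbf i}\min\{c_{\mathbf i}^2,a^2\}\le C\tau+a^2(C/\tau)^d\le Ca^{2/(d+1)}.$$

For $d\ge2$, the second assertion follows by summing the inequality

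$$\min\{z^2,a|z|\}\le2\sum_{j\ge0}2^{-j}\min\{z^2,4^ja^2\}.$$

For $d=1$, it follows from $\sum_i|c_i|\le C$. For the last assertion, take $a=A$ and average over labellings. ∎

The set $H$ depends on the labelling, so the important variables can change from point to point, as they do in (5.5). The next lemma limits this effect. Its decomposition by overlaps is in the spirit of Kim and Vu [10].

**Lemma 6.3.** *Let $c$ be a bounded array with entries at most $A$ in absolute value. Suppose that $\tau,\eta>0$ satisfy, for each $r=0,\ldots,d-1$, at least one of*

$$m^r\eta\le\tau^2,\qquad A^2\le\tau^{d+1-r}.\tag{6.2}$$

*Then there is a set $J$ with $|J|\le C\tau/\eta$ and $\sum_{\mathbf i\notin J^d}Ec_{\mathbf i}(\mathbf k)^2\le C\tau$.*

*Proof.* Let the labels in positions $2,\ldots,d$ be independent and uniform. Fix each label $k_{1i}$ so as to maximize

$$I_i^*=\sum_{\mathbf i:\,i_1=i}Ec_{\mathbf i}^2.$$

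We first show that

$$\sum_{i:\,I_i^*\le\eta}I_i^*\le C\tau.\tag{6.3}$$

Let $H$ be the random set from (6.1), and put $S_i=\sum_{\mathbf j\in H:\,j_1=i}c_{\mathbf j}^2$. Fix $\mathbf i$ with $i_1=i$ and $I_i^*\le\eta$, and condition on the $d-1$ random labels used by $\mathbf i$.

Group the terms of $S_i$ according to the set of positions $t\ge2$ at which $j_t=i_t$. Consider a group with $r$ such positions.

- If $A^2\le\tau^{d+1-r}$, use that the group has at most $(C/\tau)^{d-1-r}$ terms in $H$. Their sum is at most $C\tau^2$, whatever the labels.
- Otherwise, drop the restriction to $H$. Each $c_{\mathbf j}^2$ uses only $r$ of the conditioned labels, so its conditional mean is at most $m^rEc_{\mathbf j}^2$. The group has conditional mean at most $m^r\eta\le\tau^2$.

Thus $S_i$ has conditional mean at most $C_1\tau^2$, for a constant $C_1$. Since $c_{\mathbf i}$ is determined by the conditioned labels, Markov's inequality gives

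$$Ec_{\mathbf i}^2\le2E\big[c_{\mathbf i}^2\,\mathbf 1\{S_{i_1}\le2C_1\tau^2\}\big].$$

For every labelling,

$$\sum_{\mathbf i}c_{\mathbf i}^2\,\mathbf 1\{S_{i_1}\le2C_1\tau^2\}\le\sum_{\mathbf i\notin H}c_{\mathbf i}^2+2C_1\tau^2|H_1|\le C\tau.$$

This proves (6.3).

Set $J=\{i:I_i^*>\eta\}$. The energy bound follows from (6.3) and the symmetry of the array. Condition (6.2) persists when $(\eta,\tau)$ is replaced by $(4^j\eta,2^j\tau)$. So (6.3) shows that at most $C2^{-j}\tau/\eta$ indices have $4^{j-1}\eta<I_i^*\le4^j\eta$. Summing over $j\ge1$ bounds $|J|$. ∎

The last lemma supplies the logarithmic gain in $\psi_n$. It relies on Talagrand's minoration [21, Theorem 6.4.1]. If $R$ vectors $v^1,\ldots,v^R$ have Euclidean distances at least $\delta_2$ and entries at most $\delta_\infty$ in absolute value, then for independent signs $s_j$,

$$E\max_{l\le R}\sum_js_jv_j^l\ge C^{-1}\min\{\delta_2\sqrt{\log R},\ \delta_2^2/\delta_\infty\},\tag{6.4}$$

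with a universal constant $C$.

**Lemma 6.4.** *Fix $D\ge2$ and $b,\delta>0$. Let $M,m\ge N^\delta$, and put $L=\log N$ and $A^2=L^bM^{-(D+1)}$. Let $c$ be a bounded array of order $D$ and resolution $m$ such that, for every $\mathbf i$:*

1. *all entries of $c_{\mathbf i}$ are at most $A$ in absolute value;*
2. *every matrix obtained from $c_{\mathbf i}$ by fixing $k_3,\ldots,k_D$ has operator norm at most $A\sqrt m$;*
3. *$Ec_{\mathbf i}(\mathbf k)^2\le a^2$, where $L^{-b}M^{-(D+1)}\le a^2\le A^2$.*

*Then, for large $N$,*

$$\mathcal E(c)\le C(a^2/L^D)^{1/(D+1)},$$

*where $C$ may also depend on $\delta$.*

*Proof.* Write $x\lessapprox y$ when $x\le L^{O(1)}y$. Put $\tau=(a^2/L^D)^{1/(D+1)}$, which equals $1/M$ up to powers of $L$.

*Step 1: reduction to few variables.* For large $N$, we have $\tau\le1$ and $A^2\le\tau^D$. So Lemma 6.3 applies with $\eta=\tau^2$. It gives a set $J$ with $|J|\le C/\tau\lessapprox M$, such that the energy outside $J^D$ is $O(\tau)$. Set all entries outside $J^D$ to zero. The array remains bounded.

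Let the labels $k_{tj}$ and signs $s_{tj}$, $t\ge2$, be independent and uniform. For $i\in J$, define

$$h_i(k)=\sum_{\mathbf i:\,i_1=i}c_{\mathbf i}(k,k_{2i_2},\ldots,k_{Di_D})\,s_{2i_2}\cdots s_{Di_D},\qquad I_i=\frac1m\sum_kEh_i(k)^2.$$

Then $\sum_iI_i$ is the energy. Choosing the labels and signs in the first position of (5.1) optimally gives $\sum_i\max_k|h_i(k)|\le C$. We shall prove that

$$I_i\ge\tau^2\quad\Longrightarrow\quad E\max_k|h_i(k)|\gtrsim\sqrt{I_iL}.\tag{6.5}$$

*Step 2: (6.5) implies the lemma.* It gives

$$\sum_{i:\,I_i\ge\tau^2}\sqrt{I_i}\lesssim L^{-1/2}.$$

The indices with $I_i<\tau^2$ have total $I_i$ at most $|J|\tau^2\lesssim\tau$. Those with $\tau^2\le I_i\le\tau^2L$ have total at most $C\tau\sqrt L\cdot L^{-1/2}$.

At most $C/(\tau L)$ indices remain. The terms that use only these indices have energy at most $a^2(C/(\tau L))^D\lesssim\tau$. By symmetry, all other terms have energy $O(\tau)$ as well.

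*Step 3: moment bounds.* Fix $i$ with $I_i\ge\tau^2$. For $j\in J$, define the random $m\times m$ matrix

$$T_j(k,k')=\sum_{i_3,\ldots,i_D}c_{(i,j,i_3,\ldots,i_D)}(k,k',k_{3i_3},\ldots,k_{Di_D})\,s_{3i_3}\cdots s_{Di_D}.$$

For $D=2$, this is just $c_{(i,j)}$. Put $v_j(k)=T_j(k,k_{2j})$, so that $h_i(k)=\sum_js_{2j}v_j(k)$.

A product of four terms of $T_j$ has mean zero over the signs unless, in each position, its four indices are equal in pairs. There are at most $(3|J|^2)^{D-2}$ such quadruples. Conditions 1 and 2 therefore give

$$Ev_j(k)^4\lessapprox M^{-6},\qquad E\operatorname{tr}\{(T_jT_j^\top)^2\}\lessapprox m^3M^{-6}.\tag{6.6}$$

For the second bound, each quadruple contributes at most $m(A\sqrt m)^4$.

Now let $k,k'$ be independent and uniform on $[m]$. Condition on them and on all labels and signs in positions $t\ge3$. The products $v_j(k)v_j(k')$ are then independent over $j$, with means $(T_jT_j^\top)_{kk'}/m$. The variance decomposition, Minkowski's inequality and (6.6) yield

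$$E\langle v(k),v(k')\rangle^2\le\Big(\sum_jm^{-2}\big[E\operatorname{tr}\{(T_jT_j^\top)^2\}\big]^{1/2}\Big)^2+\sum_j\max_kEv_j(k)^4\lessapprox M^{-4}(m^{-1}+M^{-1}).\tag{6.7}$$

Next, let $G(k)$ be the sum of the squared coefficients of $h_i(k)$ as a polynomial in the signs. Then

$$G(k)\le|J|^{D-1}A^2\lessapprox M^{-2}\lessapprox I_i.$$

The average of $EG(k)$ over $k$ is $I_i$. Hence the set $\mathcal K=\{k:EG(k)\ge I_i/2\}$ satisfies $m\lessapprox|\mathcal K|$.

Two terms of $G(k)$ are independent unless they share a label. This gives

$$\operatorname{Var}G(k)\le D|J|^{2D-3}A^4\lessapprox M^{-5}.$$

So for $k\in\mathcal K$ and large $N$, the inequalities of Jensen and Bonami give

$$E|v(k)|^4\le Eh_i(k)^4\le9^{D-1}EG(k)^2\le2\cdot9^{D-1}\{EG(k)\}^2.$$

Since $E|v(k)|^2=EG(k)$, the Paley–Zygmund inequality shows that

$$P\{|v(k)|^2\ge I_i/4\}\ge\beta\qquad(k\in\mathcal K),\tag{6.8}$$

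where $\beta>0$ depends only on $D$.

*Step 4: proof of (6.5).* Draw $R=\lfloor N^{\delta/4}\rfloor$ points independently and uniformly from $\mathcal K$, and consider the corresponding vectors $v(k)$. Three facts hold.

- By (6.8), with probability at least $\beta/2$, at least $\beta R/2$ of the vectors have squared norm at least $I_i/4$.
- By (6.7), the probability that some pair has inner product above $I_i/8$ is $\lessapprox R^2(m^{-1}+M^{-1})$. Restricting to $\mathcal K$ has cost only a power of $L$, so this probability tends to zero.
- By (6.6), the probability that some entry exceeds $M^{-9/8}$ in absolute value is $\lessapprox RM^{-1/2}$. This also tends to zero.

Thus, with probability at least $\beta/4$, there are $\beta R/2$ vectors with mutual distances at least $\sqrt{I_i}/2$ and entries at most $M^{-9/8}$ in absolute value. This event is independent of the signs $s_{2j}$.

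Apply (6.4) to those signs. The first term of its minimum is the smaller one, because $M^{9/8}\sqrt{I_i}$ is at least a positive power of $N$. Since $\log R\asymp L$, this proves (6.5). ∎
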